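\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ba}{\mathbf A}
\newcommand{\br}{\mathbf R}
\newcommand{\bu}{\mathbf U}
\newcommand{\bv}{\mathbf V}
\newcommand{\bw}{\mathbf W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\mode}{mod}

\begin{document}

\title{A short proof of the tensor product theorem for Weyl functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

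\begin{abstract}
Weyl functors for the Lie algebra $\lie g\otimes A$ were introduced by Chari, Fourier and Khandai, who characterized their images homologically and deduced that they respect tensor products of modules with disjoint supports. In this paper we obtain both theorems from one universal property. The proof of the tensor product theorem needs no commutation identities, no Ext groups and no count of dimensions. As a consequence it applies to any commutative algebra $A$ and to highest weight spaces of any dimension.
\end{abstract}
\maketitle

\section{Introduction}

Finite--dimensional modules for a loop algebra need not be completely reducible, and the universal highest weight modules among them, the local Weyl modules of Chari and Pressley \cite{CP}, are usually larger than their irreducible quotients. Their study begins with a factorization theorem, which reduces it to the case of modules supported at one point. Feigin and Loktev \cite{FL} proved this theorem for $\lie g\otimes A$, where $\lie g$ is a simple Lie algebra and $A$ is the ring of functions on an affine variety.

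In \cite{CFK}, Chari, Fourier and Khandai attached to each dominant integral weight $\lambda$ a commutative algebra $\ba_\lambda$ and a functor $\bw^\lambda_A$ from $\ba_\lambda$--modules to $\lie g\otimes A$--modules. The local Weyl modules are its values on one--dimensional modules. They characterized the image of $\bw^\lambda_A$ by the vanishing of $\Hom$ and $\Ext^1$, and used this to prove the tensor product theorem
$$\bw_A^{\lambda+\mu}(M\otimes N)\cong\bw^\lambda_AM\otimes\bw^\mu_AN,$$
for $A$ finitely generated and $M,N$ finite--dimensional with disjoint supports. Their argument passes through the identities of Garland \cite{G}, a finiteness theorem for global Weyl modules, the structure of the irreducible modules and a K\"unneth formula for $\Ext$ due to Kumar.

For one--dimensional $M$ and $N$ the earlier proof in \cite{FL} is more direct, and it is the closest to ours. There a commutation formula shows that $\lie g\otimes J$ annihilates a local Weyl module for some ideal $J$ of finite codimension, and it is deduced that the module is finite--dimensional. One then compares induced modules and their weights to obtain two opposite inequalities between dimensions. Versions of the theorem for Lie superalgebras, again for finite--dimensional local Weyl modules, are in \cite{CLS}, \cite{BCM}. A version for Kac--Moody algebras is proved in \cite{EFS} with the help of a character computation.

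In this paper we prove the tensor product theorem in two short steps. The first is the annihilation statement. For reasons of degree alone it comes down to the non--vanishing of one constant, and we read this constant off from the Verma module of highest weight zero for $\lie{sl}_2$. The second step is to check that the two sides of the theorem represent the same functor. For this we allow the target in the universal property of $\bw^\lambda_AM$ to be any module on which the lowering operators are nilpotent. That condition does not involve $\lambda$ and is inherited by spaces of homomorphisms, so the universal property can be applied to one tensor factor after the other. Neither step requires anything to be finite--dimensional.

Let us describe the contents. Section 2 fixes notation. In Section 3 we recall the Weyl functor, establish the universal property and deduce the homological characterization \cite[\S3.7]{CFK}. Section 4 uses only the definitions and the universal property. There we prove the tensor product theorem in all the forms given in \cite[\S4.4(iii), \S5.3, \S5.8]{CFK}. Our proofs assume only the Poincar\'e--Birkhoff--Witt theorem, the finite--dimensional representation theory of $\lie g$ and standard algebra. The results of \cite{CFK} on finite generation, on the structure of $\ba_\lambda$ and on fundamental Weyl modules are neither used nor reproved.

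Several ideas are borrowed. The plan of passing to a quotient of $A$ and splitting it by the Chinese remainder theorem comes from \cite{CP}, \cite{FL}. Proposition \ref{ann} is a form of \cite[Propositions 6, 7]{FL} and \cite[\S5.6]{CFK}. The element used to prove it goes back to \cite{G}, and the use of the highest root is taken from \cite{CFK}. Proposition \ref{univ} extends the adjunction in \cite[\S3.6]{CFK}. The splitting argument in \S\ref{cat} is familiar from the theory of perpendicular categories \cite{Ga}, \cite{GL}, and a filtration argument like that of \S\ref{finite} appears in \cite[Section 2]{FKKS}. What we have not found elsewhere is the evaluation of the constant in \S\ref{ann} and the argument of \S\ref{yoneda}.

\section{Preliminaries}

\subsection{}\label{sltwo}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a triangular decomposition of a finite--dimensional complex simple Lie algebra, and put $\lie b=\lie h\oplus\lie n^+$. We write $P^+$ for the dominant integral weights, $Q^+$ for the non--negative integer span of the simple roots $\alpha_i$, $i\in I$, and $\theta$ for the highest root. For a positive root $\alpha$ fix an $\lie{sl}_2$--triple $x^+_\alpha,h_\alpha,x^-_\alpha$, written $x_i^+,h_i,x_i^-$ when $\alpha=\alpha_i$. The enveloping algebra of a Lie algebra $\lie a$ is $\bu(\lie a)$, and $V_\nu$ is the $\nu$--weight space of a $\lie g$--module $V$. Unadorned tensor products are over $\CC$.

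If $e,h,f$ is an $\lie{sl}_2$--triple and $v$ is a vector with $ev=0$ and $hv=mv$, then
\begin{equation}\label{ef}
ef^{k+1}v=(k+1)(m-k)f^kv,\qquad k\ge 0.
\end{equation}
In particular, if $m$ is a non--negative integer and some power of $f$ annihilates $v$, then $f^{m+1}v=0$.

\subsection{}\label{ideal}
Throughout, $A$ is an arbitrary commutative associative $\CC$--algebra with unit. The bracket on $\lie g\otimes A$ is $[x\otimes a,y\otimes b]=[x,y]\otimes ab$, and $\lie g$ is identified with $\lie g\otimes 1$. For a $\lie g\otimes A$--module $V$, put
$$K(V)=\{a\in A:(\lie g\otimes a)V=0\}.$$

\begin{lem}
The set $K(V)$ is an ideal of $A$. If $(x\otimes a)V=0$ for one non--zero $x\in\lie g$, then $a\in K(V)$.
\end{lem}
\begin{proof}
The first claim holds because $[\lie g\otimes a,\lie g\otimes b]=\lie g\otimes ab$. The second holds because $\{x\in\lie g:(x\otimes a)V=0\}$ is an ideal of the simple Lie algebra $\lie g$.
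\end{proof}

\section{The category $\cI^\lambda_A$}

\subsection{}
Let $\cN_A$ be the category of all $\lie g\otimes A$--modules on which each element $x_i^-\otimes a$, with $i\in I$ and $a\in A$, acts nilpotently. For $\lambda\in P^+$, let $\cI^\lambda_A$ be the abelian category of $\lie g\otimes A$--modules which are sums of finite--dimensional $\lie g$--modules and whose weights lie in $\lambda-Q^+$. The weights of such a module are permuted by the Weyl group, so there are only finitely many of them. Hence $\cI^\lambda_A\subset\cN_A$.

The global Weyl module $W_A(\lambda)$ has one generator $w_\lambda$ and the relations
\begin{equation}\label{rel}
(\lie n^+\otimes A)w_\lambda=0,\qquad hw_\lambda=\lambda(h)w_\lambda,\qquad (x_i^-)^{\lambda(h_i)+1}w_\lambda=0,\qquad h\in\lie h,\ i\in I.
\end{equation}
It lies in $\cI^\lambda_A$, since $\bu(\lie g)w_\lambda$ is finite--dimensional and the adjoint action of $\lie g$ on $\bu(\lie g\otimes A)$ is locally finite. By \S\ref{sltwo}, for a vector in an object of $\cN_A$ the third relation in \eqref{rel} follows from the first two. In particular, if $V\in\cI^\lambda_A$, then every vector of $V_\lambda$ is the image of $w_\lambda$ under a homomorphism $W_A(\lambda)\to V$.

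Let $\ba_\lambda$ be the quotient of $\bu(\lie h\otimes A)$ by the annihilator of $w_\lambda$, and let $\mode\ba_\lambda$ be the category of all $\ba_\lambda$--modules. By the last observation, $V_\lambda$ is an $\ba_\lambda$--module for every $V\in\cI^\lambda_A$; it is denoted by $\br^\lambda_AV$. Taking $V=W_A(\lambda)$ in the same observation shows that $(uw_\lambda)y=uyw_\lambda$, for $u\in\bu(\lie g\otimes A)$ and $y\in\bu(\lie h\otimes A)$, is a well--defined right action of $\ba_\lambda$ on $W_A(\lambda)$. The Weyl functor is
$$\bw^\lambda_A:\mode\ba_\lambda\to\cI^\lambda_A,\qquad \bw^\lambda_AM=W_A(\lambda)\otimes_{\ba_\lambda}M.$$
Since $W_A(\lambda)_\lambda$ is free over $\ba_\lambda$ with basis $w_\lambda$, we may identify $M$ with $(\bw^\lambda_AM)_\lambda=w_\lambda\otimes M$. Thus $M$ is a $\lie b\otimes A$--module annihilated by $\lie n^+\otimes A$, and $\bw^\lambda_AM=\bu(\lie n^-\otimes A)M$.

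\subsection{}\label{univ}
Both theorems of the paper rest on the following universal property.

\begin{prop}
For $M\in\mode\ba_\lambda$ and $Z\in\cN_A$, restriction to $M$ is a bijection
$$\Hom_{\lie g\otimes A}(\bw^\lambda_AM,Z)\longrightarrow\Hom_{\lie b\otimes A}(M,Z).$$
\end{prop}
\begin{proof}
Restriction is injective because $M$ generates $\bw^\lambda_AM$. Let $\phi:M\to Z$ be a map of $\lie b\otimes A$--modules. Each $\phi(m)$ satisfies the first two relations in \eqref{rel}, and hence all three. So $uw_\lambda\otimes m\mapsto u\phi(m)$ is a well--defined homomorphism $W_A(\lambda)\otimes M\to Z$. For $y\in\bu(\lie h\otimes A)$ it takes the same value on $uyw_\lambda\otimes m$ and $uw_\lambda\otimes ym$. It therefore descends to $\bw^\lambda_AM$, where it extends $\phi$.
\end{proof}

\subsection{}\label{cat}
We can now characterize the image of $\bw^\lambda_A$. Here $\Hom$ and $\Ext$ are taken in $\cI^\lambda_A$.

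\begin{thm}
An object $V$ of $\cI^\lambda_A$ is isomorphic to $\bw^\lambda_A\br^\lambda_AV$ if and only if
$$\Hom(V,U)=0=\Ext^1(V,U)\qquad\text{for all }U\in\cI^\lambda_A\text{ with }U_\lambda=0.$$
\end{thm}
\begin{proof}
Let $V=\bw^\lambda_AM$ and $U_\lambda=0$. Then $\Hom(V,U)=0$, since $M$ generates $V$. In an extension $0\to U\to E\to V\to0$, the map $E_\lambda\to M$ is an isomorphism. By Proposition \ref{univ} its inverse extends to a homomorphism $V\to E$. The composite $V\to E\to V$ is the identity on $M$, hence on $V$, and the extension splits.

Conversely, assume the vanishing and let $\eta:\bw^\lambda_A\br^\lambda_AV\to V$ extend the identity of $V_\lambda$. Neither the kernel nor the cokernel of $\eta$ has the weight $\lambda$. The vanishing of $\Hom$ makes $\eta$ surjective, and the vanishing of $\Ext^1$ makes it split. Then $\ker\eta$ is a quotient of $\bw^\lambda_A\br^\lambda_AV$ without the weight $\lambda$, and so it is zero.
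\end{proof}

\begin{cor}
The functor $\bw^\lambda_A$ is exact if and only if $\Ext^2(\bw^\lambda_AM,U)=0$ for all $M\in\mode\ba_\lambda$ and all $U\in\cI^\lambda_A$ with $U_\lambda=0$.
\end{cor}
\begin{proof}
An exact sequence $0\to M'\to F\to M\to0$ with $F$ free gives an exact sequence
$$0\to T\to\bw^\lambda_AM'\to\bw^\lambda_AF\to\bw^\lambda_AM\to0,\qquad T=\Tor_1^{\ba_\lambda}(W_A(\lambda),M),$$
in which $T_\lambda=0$. By Proposition \ref{univ}, the module $\bw^\lambda_AF$ is projective in $\cI^\lambda_A$. Together with the theorem for $\bw^\lambda_AM'$, this gives
$$\Ext^2(\bw^\lambda_AM,U)\cong\Ext^1((\bw^\lambda_AM')/T,U)\cong\Hom(T,U).$$
Since we may take $U=T$, these groups vanish for all $U$ exactly when $T=0$. Finally, $\bw^\lambda_A$ is exact exactly when $T=0$ for all $M$.
\end{proof}

\section{Tensor products of Weyl modules}

\subsection{}\label{tens}
Fix $\lambda,\mu\in P^+$, $M\in\mode\ba_\lambda$ and $N\in\mode\ba_\mu$. The $\lie h\otimes A$--module $M\otimes N$ is the top weight space of $\bw^\lambda_AM\otimes\bw^\mu_AN\in\cI^{\lambda+\mu}_A$, and is therefore an $\ba_{\lambda+\mu}$--module.

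If $\dim M=1$, then no proper submodule of $\bw^\lambda_AM$ has the weight $\lambda$. So $\bw^\lambda_AM$ has a unique irreducible quotient $\bv^\lambda_AM$, and we put $\tilde K^\lambda_M=K(\bv^\lambda_AM)$. If $\dim M<\infty$, the composition factors of $M$ are one--dimensional, and $\tilde K^\lambda_M$ denotes the product of their ideals. Our main result is as follows.

\begin{thm}\hfill
\begin{enumerate}[\rm(i)]
\item Let $J_1,J_2$ be ideals with $J_1+J_2=A$, $(\lie h\otimes J_1)M=0$ and $(\lie h\otimes J_2)N=0$. Then there is an isomorphism of $\lie g\otimes A$--modules
\begin{equation}\label{main}
\bw^{\lambda+\mu}_A(M\otimes N)\cong\bw^\lambda_AM\otimes\bw^\mu_AN.
\end{equation}
\item If $M,N$ are one--dimensional and $\tilde K^\lambda_M+\tilde K^\mu_N=A$, then \eqref{main} holds, and
$$\bv^{\lambda+\mu}_A(M\otimes N)\cong\bv^\lambda_AM\otimes\bv^\mu_AN,\qquad \tilde K^{\lambda+\mu}_{M\otimes N}=\tilde K^\lambda_M\tilde K^\mu_N.$$
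\item If $M,N$ are finite--dimensional and $\tilde K^\lambda_M+\tilde K^\mu_N=A$, then \eqref{main} holds.
\end{enumerate}
\end{thm}

\begin{rem}
For $A$ finitely generated, parts (ii) and (iii) are the theorem in \S5.3 and the corollary in \S5.8 of \cite{CFK}. Indeed, $\ba_\lambda$ then has at most countable dimension, so its residue fields equal $\CC$ and its irreducible modules are one--dimensional. The hypothesis is written in \cite{CFK} as $A/KK'\cong A/K\oplus A/K'$. This is equivalent to $K+K'=A$, by the Chinese remainder theorem in one direction and by counting connected components of spectra in the other.
\end{rem}

Part (i) is proved in the next two subsections, and the other parts are then deduced from it.

\subsection{}\label{ann}
We first pass from the annihilator of $M$ to that of $\bw^\lambda_AM$.

\begin{prop}
Let $J$ be an ideal of $A$ with $(\lie h\otimes J)M=0$. Then $a^r\in K(\bw^\lambda_AM)$ for all $a\in J$ and $r\ge\lambda(h_\theta)$.
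\end{prop}
\begin{proof}
Write $e,h,f$ for $x^+_\theta,h_\theta,x^-_\theta$, and consider the Lie subalgebra
$$\lie s=(f\otimes\CC[t])\oplus\lie s_+,\qquad \lie s_+=(\CC e\oplus\CC h)\otimes t\CC[t],$$
of $\lie{sl}_2\otimes\CC[t]$. The Poincar\'e--Birkhoff--Witt decomposition $\bu(\lie s)=\bu(f\otimes\CC[t])\oplus\bu(\lie s)\lie s_+$ respects the gradings by $h$--weight and by degree in $t$. The only monomial of weight $-2$ and degree $r$ in the first summand is $f\otimes t^r$. Hence, for some $c\in\CC$,
\begin{equation}\label{key}
(e\otimes t)^rf^{r+1}\in c\,(f\otimes t^r)+\bu(\lie s)\lie s_+.
\end{equation}

Put $t=1$ in \eqref{key} and apply it to the generator $v$ of the Verma module of highest weight zero for $\lie{sl}_2$. This gives $e^rf^{r+1}v=cfv$, and so $c=(-1)^rr!\,(r+1)!\neq0$ by \eqref{ef}.

Now put $t=a$ in \eqref{key} and apply it to $M\subset\bw^\lambda_AM$. Both $f^{r+1}$ and $\lie b\otimes J$ annihilate $M$, and so $(f\otimes a^r)M=0$. As $\theta$ is the highest root, $f\otimes a^r$ commutes with $\lie n^-\otimes A$. It therefore annihilates $\bu(\lie n^-\otimes A)M=\bw^\lambda_AM$, and Lemma \ref{ideal} completes the proof.
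\end{proof}

\subsection{}\label{yoneda}
To prove (i), set
$$X=\bw^\lambda_AM,\qquad Y=\bw^\mu_AN,\qquad V=\bw^{\lambda+\mu}_A(M\otimes N).$$
Write $1=a_1+a_2$ with $a_k\in J_k$, and put $K_k=a_k^rA$, where $r=(\lambda+\mu)(h_\theta)$. Then $K_1+K_2=A$, and the Chinese remainder theorem gives
$$\lie g\otimes A/K_1K_2=\lie g_1\oplus\lie g_2,\qquad\text{where}\quad\lie g_k=\lie g\otimes A/K_k.$$
Put $\lie b_k=\lie b\otimes A/K_k$. We apply Proposition \ref{ann} to $M$, $N$ and $M\otimes N$, with the ideals $J_1$, $J_2$ and $J_1J_2$. It shows that $X$ is a module for $\lie g_1$, that $Y$ is a module for $\lie g_2$, and that $V$ is a module for $\lie g_1\oplus\lie g_2$. Thus $X\otimes Y$ and $V$ both belong to the full subcategory $\mathcal C$ of $\cN_A$ whose objects are annihilated by $\lie g\otimes K_1K_2$.

Let $Z\in\mathcal C$. Every element $x_i^-\otimes a$ of $\lie g_1$ or of $\lie g_2$ acts nilpotently on $Z$. Hence the $\lie g_2$--module $Z$ pulls back to an object of $\cN_A$. So does the $\lie g_1$--module $\Hom_{\lie g_2}(Y,Z)$, on which $\lie g_1$ acts through $Z$. Proposition \ref{univ}, applied to $X$ and $Y$ in the second line and to $V$ in the last, now gives
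\begin{align*}
\Hom_{\lie g_1\oplus\lie g_2}(X\otimes Y,Z)&\cong\Hom_{\lie g_1}\bigl(X,\Hom_{\lie g_2}(Y,Z)\bigr)\\
&\cong\Hom_{\lie b_1}\bigl(M,\Hom_{\lie b_2}(N,Z)\bigr)\\
&\cong\Hom_{\lie b_1\oplus\lie b_2}(M\otimes N,Z)\\
&\cong\Hom_{\lie g_1\oplus\lie g_2}(V,Z).
\end{align*}
These isomorphisms are natural in $Z$. Therefore $X\otimes Y$ and $V$ represent the same functor on $\mathcal C$, and they are isomorphic. This proves (i).

\subsection{}
For (ii), part (i) applies with $J_1=\tilde K^\lambda_M$ and $J_2=\tilde K^\mu_N$. This gives \eqref{main}, and shows that $L=\bv^\lambda_AM\otimes\bv^\mu_AN$ is a quotient of $\bw^{\lambda+\mu}_A(M\otimes N)$. In particular $L$ is generated by the line $M\otimes N$.

The $\lie n^+\otimes A$--invariants of $\bv^\lambda_AM$ are exactly $M$, because a non--zero invariant of lower weight would generate a proper submodule. The same holds for $\bv^\mu_AN$ and $N$. Since $A$ maps onto $A/J_1\oplus A/J_2$, the invariants of $L$ are the tensor product of those of its factors, that is, $M\otimes N$. Every non--zero submodule of $L$ contains a non--zero invariant, for instance a vector of maximal weight. Hence $L$ is irreducible and $L\cong\bv^{\lambda+\mu}_A(M\otimes N)$.

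It is clear that $J_1J_2\subset K(L)$. Conversely, let $a\in K(L)$ and write $1=a_1+a_2$ with $a_k\in J_k$. For $x\in\lie g$, the element $x\otimes aa_2$ annihilates $L$. It acts as $x\otimes a$ on the first factor and as zero on the second, so $a\in J_1$. By symmetry $a\in J_1\cap J_2=J_1J_2$, and (ii) follows.

\subsection{}\label{finite}
For (iii), let $0=M_0\subset\cdots\subset M_\ell=M$ be a composition series, and let $V_s$ be the submodule of $\bw^\lambda_AM$ generated by $M_s$. By Proposition \ref{univ}, $V_s/V_{s-1}$ is a quotient of $\bw^\lambda_A(M_s/M_{s-1})$. If $a\in\tilde K^\lambda_M$ and $r=\lambda(h_\theta)$, then Proposition \ref{ann} gives $(\lie g\otimes a^r)V_s\subset V_{s-1}$. Since $\lie g\otimes a^{r\ell}$ is spanned by iterated commutators of $\ell$ elements of $\lie g\otimes a^r$, we get $a^{r\ell}\in K(\bw^\lambda_AM)$.

Thus $J_1=K(\bw^\lambda_AM)$ contains a power of every element of $\tilde K^\lambda_M$, and likewise $J_2=K(\bw^\mu_AN)$ contains a power of every element of $\tilde K^\mu_N$. Hence $J_1+J_2=A$ and part (i) applies. The proof of Theorem \ref{tens} is complete.

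\subsection{}
We end with the case of a direct sum of algebras, which is proved in \cite[\S4.4(iii)]{CFK} when $A,B,M,N$ are all finite--dimensional. Let $B$ be another commutative algebra with unit, and let $\mathbf B_\mu$ be the analogue of $\ba_\mu$ for $B$.

\begin{cor}
For all $M\in\mode\ba_\lambda$ and $N\in\mode\mathbf B_\mu$, there is an isomorphism of $\lie g\otimes(A\oplus B)$--modules
$$\bw^{\lambda+\mu}_{A\oplus B}(M\otimes N)\cong\bw^\lambda_AM\otimes\bw^\mu_BN.$$
\end{cor}
\begin{proof}
The pullback of $\bw^\lambda_AM$ lies in $\cI^\lambda_{A\oplus B}$, and its top weight space $M$ is annihilated by $\lie h\otimes B$. Proposition \ref{ann}, applied to the unit of $B$, shows that $\lie g\otimes B$ annihilates $\bw^\lambda_{A\oplus B}M$. By Proposition \ref{univ} this module has the same universal property as $\bw^\lambda_AM$, so the two are isomorphic. Similarly $\bw^\mu_{A\oplus B}N\cong\bw^\mu_BN$. Now apply Theorem \ref{tens}(i) to $A\oplus B$, with $J_1=B$ and $J_2=A$.
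\end{proof}

\end{document}
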